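\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}

\begin{document}
\title{Maximally superintegrable quantum systems that are not exactly solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

MSC classes: 81Q80, 81R12, 34L15, 11J81

\begin{abstract}
The Montreal conjecture, which goes back to Tempesta, Turbiner and Winternitz (2001), asserts that every maximally superintegrable quantum system in flat space is exactly solvable: its energies can be computed algebraically, and its wave functions are polynomials in suitable variables times a gauge factor. We show that both assertions are false in every dimension $n\ge2$. The first fails already for a 3rd order system, and for an infinite family indexed by a rational number $k$. One member of the family is an essentially self-adjoint Calogero oscillator, defined over $\Q$, all of whose eigenvalues are transcendental numbers. The second fails even for real analytic potentials on $\R^n$ whose symmetries act on the bound states. There a single energy level can require arbitrarily many variables. Our tool is the recurrence relation method of Kalnins, Kress and Miller. The raising and lowering operators that produce the symmetries are also used to prove that the quantization condition is not algebraic.
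\end{abstract}

\section{Introduction}
Let $H=-\Delta+V$ be a Schr\"odinger operator with a real analytic potential on an open subset of $\R^n$, $n\ge 2$. A {\it symmetry} is a differential operator with analytic coefficients on that set which commutes with $H$. The system is {\it maximally superintegrable} if it has $2n-1$ algebraically independent, formally self-adjoint symmetries, one of which is $H$. In all of our examples the principal symbols of these operators will be functionally independent. This excludes any ordered or symmetrized polynomial relation among them. See \cite{MPW} for a survey.

Tempesta, Turbiner and Winternitz \cite{TeTW} proved that the 2nd order superintegrable systems in the Euclidean plane are exactly solvable. Their paper is the origin of the {\it Montreal conjecture}, that all maximally superintegrable systems in flat space are exactly solvable. We take it in the form stated in \cite[\S1]{MW}, with symmetries of any order: the energy levels can be calculated algebraically, and the wave functions are polynomials in suitably chosen variables, up to an overall gauge factor. The recent review \cite{TLW} confirms it for the Smorodinsky-Winternitz, Fokas-Lagerstrom, Calogero and Wolfes models, and for the Tremblay-Turbiner-Winternitz (TTW) systems \cite{TTW} of integer index. For a system with discrete spectrum the conjecture makes two predictions.
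\begin{itemize}
\item[(S)] The energy and the quantum numbers satisfy a nontrivial polynomial equation.
\item[(W)] On some nonempty open set there are functions $\Gamma,u_1,\dots,u_n$ such that all bound states lie in $\Gamma\cdot\C[u_1,\dots,u_n]$.
\end{itemize}
In particular, (W) holds whenever the bound states are obtained from an invariant flag of polynomial spaces, as in \cite{TeTW,TLW}. For Coulomb potentials one must let $\Gamma$ depend on the energy, so we will also test (W) on one level at a time.

Our first system is
\be\label{HC} H_C=-\partial_x^2-\partial_y^2+x^2+y^2+\frac{2}{(x-a)^2}+\frac{2}{(x+a)^2},\qquad a=\frac1{\sqrt2},\ee
on the strip $|x|<a$. It has a family of analogs in polar coordinates. Let
\be\label{PT} S_0(t)=\frac{A}{\sin^2t}+\frac{B}{\cos^2t},\qquad A,B\ge0,\quad A+B>0.\ee
Choose an interval $[t_1,t_2]$ containing no pole of $S_0$, and let $\chi$ be the Dirichlet ground state of $-\partial_t^2+S_0$ on it. For positive integers $p\ge q$ put $k=p/q$ and
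\be\label{Hk} H_k=-\Delta+r^2+\frac{k^2S(k\theta)}{r^2},\qquad S=S_0-2(\log\chi)'',\ee
on the sector $t_1<k\theta<t_2$. With $S_0$ in place of $S$ this would be the TTW Hamiltonian.

\begin{theorem}\label{T1}
The operators $H_C$ and $H_k$ are maximally superintegrable, with generators of order at most $3$ and $2(p+q+1)$, respectively. Each is essentially self-adjoint on smooth functions of compact support, and has a discrete spectrum $E_{m,j}$ labeled by the two quantum numbers of separation of variables. No nonzero polynomial $P$ with complex coefficients satisfies $P(E_{m,j},m,j)=0$ for all $m,j$.
\end{theorem}

In view of \cite{TeTW}, the order 3 is the lowest possible in the plane. We can say more about one member of the family (\ref{Hk}),
\be\label{Hs} H_*=-\partial_x^2-\partial_y^2+x^2+y^2+\frac{6}{x^2}+\frac{24(x^2+5y^2)}{(x^2-5y^2)^2}.\ee
We consider it on all six sectors cut out by its singular lines.

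\begin{theorem}\label{T2}
The operator $H_*$ is essentially self-adjoint with discrete spectrum. It is maximally superintegrable, with generators whose coefficients lie in $\Q(x,y)$. Moreover:
\begin{itemize}
\item[a)] Every eigenvalue is a transcendental number.
\item[b)] In each sector the spectrum is simple.
\item[c)] Property {\rm (S)} cannot be restored by relabeling. There are no $d$, $C$ and $P\in\C[E,m_1,\dots,m_d]$ such that every eigenvalue $E$ is a root of a nonzero polynomial $P(\cdot,{\bf m})$ with ${\bf m}\in\Z^d$, $|{\bf m}|\le E^C$.
\item[d)] On no nonempty open set do all bound states lie in a space $\Gamma\cdot\C[u_1,\dots,u_\nu]$, however large $\nu$ is.
\end{itemize}
\end{theorem}

Except for b), these results extend to every $n\ge2$ by adding oscillator coordinates. The potentials have impenetrable inverse square walls, as do the Calogero and TTW potentials. However, the extra symmetry of $H_*$ does not map all bound states to bound states. One might hope to save the conjecture by requiring that it should, or by forbidding walls. This does not work.

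\begin{theorem}\label{T3}
For all $n\ge2$ and $N\ge1$ there is a maximally superintegrable system on $\R^n$ such that $V-|{\bf x}|^2$ is real analytic and bounded, and the generators map each eigenspace into itself, with the following property. For every integer $K\ge N$, if the eigenspace of energy $2K+n$ lies in $\Gamma\cdot\C[u_1,\dots,u_\nu]$ on some nonempty open set, then $\nu\ge N$.
\end{theorem}

Thus for $N>n$ property (W) fails even if the gauge factor and the variables are chosen anew for each level.

We rely on an idea of Kalnins, Kress and Miller \cite{KKM11,KKM13}. They compose recurrences for the separated solutions so that the energy is preserved, and symmetrize in the square root of the separation constant to obtain a differential operator. What matters for us is that they work on {\it formal} eigenspaces, which contain all solutions of the separated equations. Boundary conditions never enter. We can therefore keep the recurrences, and with them superintegrability, while placing walls where the recurrences do not respect the boundary conditions. The recurrences then bound the transcendence degree of a field attached to the quantization condition, and this bound is incompatible with (S).

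Many of the ingredients are known. The potential (\ref{HC}) is in Gravel's list of 3rd order systems \cite{Gravel}, and Marquette \cite{M1} derived its spectrum algebraically in the nonsingular case of imaginary $a$. Darboux transformations were used to construct superintegrable systems in \cite{M2} and, together with the recurrence method, in \cite{PTV}. That singular Darboux transformations alter the boundary value problem is discussed in \cite{MNN}. The inverse square part of (\ref{Hs}) is the deformed Calogero-Moser potential $A_2(2)$ of \cite{CFV}, which belongs to the class studied in \cite{BL}. The one-dimensional potentials behind Theorem \ref{T3} are higher order supersymmetric partners of the oscillator \cite{FH}. Our contribution is the proof that (S) and (W) fail. We know of no earlier disproof of either.

In the rest of this section we collect two preliminary facts. Theorems \ref{T1} and \ref{T2} are proved in \S\ref{walls}, and Theorem \ref{T3} in \S\ref{smooth}.

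\subsection{The field of ratios}\label{ratios}
Consider a family of nonzero analytic functions on a connected open set, and let $\mathbb K$ be the field generated over $\C$ by their ratios. Suppose that on some open subset the family lies in $\Gamma\cdot\C[u_1,\dots,u_\nu]$. We assume no regularity of $\Gamma$ or the $u_i$.

Shrink the subset to a ball on which one member $\Psi_0=\Gamma P_0(u)$ has no zeros. The ratios $\Psi/\Psi_0$ generate an integral domain $\cal A$ inside the ring of functions ${\cal B}=\C[u_1,\dots,u_\nu,1/P_0(u)]$. Some prime ideal of $\cal B$ is disjoint from the multiplicative set ${\cal A}\setminus\{0\}$. Passing to the quotient, we embed $\mathbb K$ in a field generated over $\C$ by $\nu$ elements. Subextensions of finitely generated field extensions are finitely generated. We conclude that {\it $\mathbb K$ is finitely generated over $\C$, of transcendence degree at most $\nu$}.

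\subsection{The Darboux transformation between two nodes}\label{darboux}
Let $S_0$ be real analytic on $[t_1,t_2]$ and let $L_0=-\partial_t^2+S_0$. Assume $S_0\ge0$, and write the Dirichlet eigenvalues of $L_0$ as $s_j^2$, with $0<s_1<s_2<\cdots$. Let $\chi$ be the ground state and set $D=\partial_t-\chi'/\chi$. With $*$ denoting the formal adjoint, we have $L_0=D^*D+s_1^2$. Define
\be\label{L} L=DD^*+s_1^2=-\partial_t^2+S,\qquad S=S_0-2(\log\chi)''.\ee
Then $LD=DL_0$ and $D^*L=L_0D^*$.

Near an endpoint $\chi'/\chi=(t-t_i)^{-1}+O(t-t_i)$, so $S=2(t-t_i)^{-2}+O(1)$. Since $2>3/4$, both endpoints are limit point and $L$ is essentially self-adjoint on $C_c^\infty(t_1,t_2)$ \cite[Theorems X.7, X.10]{RS}. Its spectrum is discrete, because the interval is finite and $S$ is bounded below.

For $\lambda\ne s_1^2$, the operator $D$ maps the solutions of $L_0f=\lambda f$ bijectively onto those of $L\Phi=\lambda\Phi$. Each such $f$ is analytic on the closed interval, so $Df$ is square integrable exactly when $f(t_1)=f(t_2)=0$. For $\lambda=s_1^2$ the solutions are $\Phi=(c_1+c_2\int\chi^2)/\chi$. No nonzero one is square integrable, since the numerator cannot vanish at both ends. Thus {\it the eigenvalues of $L$ are the numbers $s_j^2$ with $j\ge2$}. They are simple, and we denote the eigenfunctions by $\Phi_j$.

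\section{The systems with inverse square walls}\label{walls}
We apply \S\ref{darboux} in two cases. In the {\it Cartesian case} $t=x$, $S_0=x^2$, $[t_1,t_2]=[-a,a]$ and $\chi=(1-2x^2)e^{-x^2/2}$. Then
\[ H_C=L-2-\partial_y^2+y^2.\]
In the {\it polar case} $t=k\theta$, $S_0$ is given by (\ref{PT}), and
\[ H_k=-\partial_r^2-\frac1r\partial_r+r^2+\frac{k^2L}{r^2}.\]
In both cases $L$ is a symmetry, and we need one more. We write $\xi_1,\xi_2,\dots$ for the Cartesian momenta and $\ell=x\xi_2-y\xi_1$.

\subsection{Recurrence relations and the extra symmetry}\label{rec}
In the Cartesian case the operators $x\mp\partial_x$ change the eigenvalue of $L_0$ by $\pm2$. Pair each with the opposite operator in $y$. The difference of the two products is a multiple of $x\partial_y-y\partial_x$, and the intertwining relations show that
\[ M=iD(x\partial_y-y\partial_x)D^*\]
commutes with $H_C$. It is formally self-adjoint. Up to sign the principal symbols of $H_C,L,M$ are $\xi_1^2+\xi_2^2$, $\xi_1^2$, $\xi_1^2\ell$, and these are functionally independent.

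In the polar case let $H^0$ be the operator $H_k$ with $L_0$ in place of $L$. We recall the construction of \cite{KKM11,KKM13} for $H^0$, since we need the recurrence itself as well as the principal symbol of the result. The separated formal solutions of $H^0\Psi=E\Psi$ are the products $R(r)f(t)$ with
\[ L_0f=s^2f,\qquad -R''-\frac{R'}r+\Big(r^2+\frac{\mu^2}{r^2}\Big)R=ER,\qquad \mu=ks.\]
Define
\be\label{X} X(s)=(s+1)(\sin 2t\,\partial_t+s\cos2t)+A-B,\ee
\[ Y(\mu)=(\mu+1)\Big(\frac1r\partial_r-\frac{\mu}{r^2}\Big)+\frac E2.\]
Direct substitution shows that $X(s)$ takes every solution of the first equation to a solution with $s+2$ in place of $s$. Here one uses $4S_0\cos 2t+S_0'\sin2t=4(B-A)$. Likewise $Y(\mu)$ takes every solution of the second equation to one with $\mu+2$ in place of $\mu$ and the same $E$. Since $k(s+2q)=ks+2p$, the operator
\[ J(s)=Y(ks+2p-2)\cdots Y(ks+2)Y(ks)\;X(s+2q-2)\cdots X(s+2)X(s)\]
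maps separated solutions to separated solutions of the same energy. So does $J(-s)$, because the equations involve only $s^2$.

The sum $J(s)+J(-s)$ is a polynomial in $E$ and $s^2$. We write these parameters on the right and replace them by $H^0$ and $L_0$. This gives a differential operator $M^0$ such that $[H^0,M^0]$ annihilates every separated solution. By eliminating second derivatives we can put this commutator in the canonical form
\[ \sum_{i,l}\big(a_{il}\partial_r\partial_t+b_{il}\partial_r+c_{il}\partial_t+e_{il}\big)(H^0)^iL_0^l.\]
At a given point the values of $R,R',f,f'$ are arbitrary, as are $E$ and $s$. Hence all coefficients vanish and $[H^0,M^0]=0$.

To find the principal symbol we give $s$ weight 1 and $E$ weight 2. In the terms of top weight we replace $\partial_t,\partial_r,s,E$ by $i\ell/k$, $i\xi_r$, $\ell/k$, $\xi_r^2+\ell^2/r^2$, where $\xi_r$ is the radial momentum. Then
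\[ X\to(\ell/k)^2e^{2it},\qquad Y\to\tfrac12(\xi_r+i\ell/r)^2=\tfrac12e^{-2i\theta}(\xi_1+i\xi_2)^2,\]
and the factors of $J(-s)$ give the complex conjugates. Since $qt=p\theta$, the symbol of $M^0$ is a nonzero multiple of $\ell^{2q}\,{\rm Re}\,(\xi_1+i\xi_2)^{2p}$.

Now $H_kD=DH^0$ and $D^*H_k=H^0D^*$. Therefore
\[ M=D\big(M^0+(M^0)^*\big)D^*\]
is a formally self-adjoint symmetry of $H_k$, of order $2(p+q+1)$. Up to constant factors the symbols of $H_k,L,M$ are
\[ \xi_1^2+\xi_2^2,\qquad \ell^2,\qquad \ell^{2q+2}\,{\rm Re}\,(\xi_1+i\xi_2)^{2p}.\]
They are functionally independent, so $H_k$ is maximally superintegrable.

\subsection{The bound states}\label{bound}
The operator $H_C$ is a sum of essentially self-adjoint operators in separate variables. Hence it is essentially self-adjoint, with spectrum
\be\label{EC} E_{m,j}=s_j^2+2m-1,\qquad m\ge0,\ j\ge2.\ee

In the polar case the domain of the closure of $H_k$ contains $R(r)\Phi_j(k\theta)$ for all $R\in C_c^\infty(0,\infty)$, because $C_c^\infty$ is a core for $L$. On these functions $H_k$ acts by the radial operator with $\mu=ks_j$. We have $t_2-t_1<\pi$, so $s_j>1$ and $\mu>1$. The radial operator is then limit point at both ends. Thus the closure of $H_k$ contains, and so equals, a direct sum of self-adjoint radial oscillators. Its spectrum is
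\be\label{Ek} E_{m,j}=2ks_j+4m+2,\qquad m\ge0,\ j\ge2.\ee
The eigenfunctions are $r^{ks_j}e^{-r^2/2}\Phi_j(k\theta)$ times a Laguerre polynomial of degree $m$ in $r^2$.

\subsection{The quantization condition}\label{quant}
We treat the two cases together. Put $w=t_2-t_1$. The equation $L_0f=s^2f$ has formal solutions
\[ e_\pm(s,t)=e^{\pm is(t-t_1)}F(\pm s,t),\qquad F(s,t)=\sum_{l\ge0}F_l(t)s^{-l},\]
where $F_0=1$, $2iF_{l+1}'=S_0F_l-F_l''$ and $F_{l+1}(t_1)=0$. Any formal solution of the form $e^{\pm is(t-t_1)}$ times a Laurent series in $1/s$ is a multiple of $e_\pm$ by an element of $\C((1/s))$. Indeed, the leading coefficient of such a series must be constant in $t$, so the series is determined by its value at $t_1$. Define
\[ g(s)=\frac1{2i}\log\frac{F(s,t_2)}{F(-s,t_2)}=-\frac1{2s}\int_{t_1}^{t_2}S_0\,dt+\cdots,\qquad \Theta(s)=ws+g(s).\]
The displayed integral is positive.

For large real $s$, truncate $e_+$ at order $s^{-l}$. By variation of constants, the exact solution with the same Cauchy data at $t_1$ differs from the truncation by $O(s^{-l})$. Its imaginary part is a nonzero solution vanishing at $t_1$. Also $F(-s,t)$ is, term by term, the complex conjugate of $F(s,t)$. Imposing the Dirichlet condition at $t_2$, and using $s_j^2=(j\pi/w)^2+O(1)$ from the min-max principle, we obtain
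\be\label{asym} j\pi\sim\Theta(s_j),\qquad j\to\infty,\ee
as an asymptotic expansion to all orders.

Suppose that $P(E_{m,j},m,j)=0$ for all $m,j$, with $P\ne0$. Fix $m$ such that $P(\cdot,m,\cdot)\ne0$. By (\ref{EC}) or (\ref{Ek}) there is a nonzero polynomial $Q$ with $Q(s_j,j)=0$ for all $j\ge2$. By (\ref{asym}) the Laurent series $Q(s,\Theta(s)/\pi)$ is zero. So $\Theta$ is algebraic over $\C(s)$. We now use the recurrences to show that this is impossible.

Let $\mathbb F\subset\C((1/s))$ be the field generated over $\C(s)$ by the six series
\[ \partial_tF(\pm s,t_1),\qquad F(\pm s,t_2),\qquad \partial_tF(\pm s,t_2).\]
For $l\ge1$ define
\[\begin{array}{lll}
\sigma_l=s+2l,& Z_l=X(s+2l-2)\cdots X(s)&\mbox{in the polar case},\\[2pt]
\sigma_l=s\sqrt{1+2l/s^2},\quad& Z_l=(t-\partial_t)^l&\mbox{in the Cartesian case}.
\end{array}\]
The operator $Z_l$ takes solutions with eigenvalue $s^2$ to solutions with eigenvalue $\sigma_l^2$. This is a differential identity, so it applies to formal solutions too. Since $\sigma_l-s\in\C[[1/s]]$, the uniqueness noted above gives
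\be\label{shift} Z_l\,e_\pm(s,t)=c_\pm(s)\,e_\pm(\sigma_l,t).\ee
Each factor of $Z_l$ multiplies the leading term by $s^2e^{\pm2it}$ in the polar case, and by $\mp is$ in the Cartesian case. Hence $c_\pm\ne0$.

On solutions, $Z_l$ reduces to a first order operator whose coefficients are polynomial in $s$. Setting $t=t_1$ in (\ref{shift}) we find $c_\pm\in\mathbb F$. Setting $t=t_2$ we then find $e^{\pm iw(\sigma_l-s)}F(\pm\sigma_l,t_2)\in\mathbb F$. Let $y_l$ be the series $\Theta(\sigma_l)-\Theta(s)\in\C[[1/s]]$ with its constant term removed. Taking quotients, we obtain
\be\label{inF} e^{2iy_l}\in\mathbb F\qquad\mbox{for all }l\ge1.\ee

The $y_l$ are linearly independent over $\C$. To see this, write $y_l=G(v+2l)-G(v)$. In the polar case $v=s$ and $G=g$, which has leading power $v^{-1}$. In the Cartesian case $v=s^2$ and $G(v)=\Theta(\sqrt v)$, which has leading power $v^{1/2}$. In either case the derivatives $G^{(b)}$ are nonzero and have strictly decreasing leading powers. Now
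\[ \sum_lc_ly_l=\sum_{b\ge1}\Big(\sum_lc_l(2l)^b\Big)\frac{G^{(b)}(v)}{b!}.\]
If this vanishes then every inner sum vanishes, and the Vandermonde determinant shows that all $c_l=0$.

Ax's theorem \cite{Ax} states that if $z_1,\dots,z_d\in s^{-1}\C[[s^{-1}]]$ are linearly independent over $\Q$, then the $z_l$ and $e^{z_l}$ generate a field of transcendence degree at least $d$ over $\C(s)$. We apply it to $2iy_1,\dots,2iy_7$. If $\Theta$ is algebraic then so are the $y_l$, and by (\ref{inF}) the transcendence degree is at most 6. This contradiction proves Theorem \ref{T1}.

\subsection{The special case $k=1$, $A=0$, $B=2$}\label{special}
Let $\alpha=\arctan\sqrt5$ and $\beta=\pi/2-\alpha$, so that $\sin^2\beta=1/6$. Take $[t_1,t_2]=[-\beta,\beta]$. For $s>1$ a basis of solutions of $L_0f=s^2f$ is
\be\label{elem} (\tan t\pm is)e^{\pm ist}.\ee
For $s=4$ the even solution is $\chi=\cos^2t\,(1-6\sin^2t)$. It is positive in the interval and vanishes at the ends, so it is the ground state and $s_1=4$. Then
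\[ S=\frac6{\cos^2t}+\frac2{\sin^2(t-\beta)}+\frac2{\sin^2(t+\beta)},\]
and (\ref{Hk}) becomes (\ref{Hs}). The operators $L$ and $M$ of \S\ref{rec}, with $p=q=1$, have coefficients in $\Q(x,y)$. They are therefore symmetries on all six sectors. By reflection in the axes it is enough to study the sectors $|t|<\beta$ and $\beta<t<\pi/2$. Put
\[ {\cal R}(s)=\frac{1+i\sqrt5\,s}{1-i\sqrt5\,s}.\]

On the first sector, the Dirichlet condition applied to (\ref{elem}) reads $e^{-4is\beta}={\cal R}(s)^2$. Equivalently,
\be\label{phase} \beta s_j+\arctan(\sqrt5\,s_j)=\frac{(j+1)\pi}2.\ee

On the second sector $L$ is again limit point at both ends, with discrete simple spectrum. We have $L=DD^*+16\ge16$, and 16 is not an eigenvalue, for the same reason as in \S\ref{darboux}. So an eigenfunction is $Df$ with $L_0f=s^2f$, $s>4$ and $f(\beta)=0$. Let $\tau=\pi/2-t$. If $f$ behaves like $1/\tau$ as $\tau\to0$, then $Df$ behaves like $3/\tau^2$ and is not square integrable. Hence $f$ is a multiple of the regular solution $s\cos s\tau-\cot\tau\sin s\tau$. Its vanishing at $\tau=\alpha$ means that $e^{2is\alpha}={\cal R}(s)$. The argument of \S\ref{bound} applies without change.

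Thus $H_*$ is essentially self-adjoint with discrete spectrum. In each sector its eigenvalues are $2s+4m+2$, where $s$ runs through an infinite set $\Sigma$ of solutions of
\be\label{key} e^{2is\omega}=\pm{\cal R}(s),\qquad s>4.\ee
Here $\omega=-\beta$ or $\omega=\alpha$. In both cases $e^{2i\omega}=\pm\gamma$, where $\gamma={\cal R}(1)$.

\medskip\noindent{\it Transcendence.}
The Gelfond-Schneider theorem \cite{Baker} says that $e^{s\lambda}$ is transcendental if $\lambda\ne0$, $e^\lambda$ is algebraic, and $s$ is algebraic and irrational. Hence an algebraic solution of (\ref{key}) is rational, say $s=b/c$ with positive integers $b,c$. Then ${\cal R}(s)^{2c}=\gamma^{2b}$ in the field $\Q(\sqrt{-5})$.

The prime ideal ${\mathfrak p}=(3,1+\sqrt{-5})$ has norm 3. It divides $1+\sqrt{-5}$ exactly once and does not divide $1-\sqrt{-5}$. So $\gamma$ has $\mathfrak p$-adic valuation 1, and ${\cal R}(s)$ has valuation $s$. Consequently $s$ is an integer and ${\mathfrak p}^s$ divides $1+s\sqrt{-5}$. Taking norms gives
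\[ 3^s\le1+5s^2,\]
which is false for $s\ge5$. Every $s\in\Sigma$ is therefore transcendental, and a) follows.

\medskip\noindent{\it Simplicity.}
If two levels in one sector coincide, then $s$ and $s+2l$ both lie in $\Sigma$ for some integer $l\ne0$. By (\ref{key}), ${\cal R}(s+2l)/{\cal R}(s)=\pm\gamma^{2l}$. The left side is a nonconstant rational function of $s$ with algebraic coefficients. So $s$ is algebraic, which is impossible. This proves b).

It follows that $M$ does not preserve the bound states. If it did, they would form a complete set of common eigenfunctions of $L$ and $M$, and $[L,M]$ would vanish. But the Poisson bracket of the two symbols is not zero.

\medskip\noindent{\it Other quantum numbers.}
We use Pila's refinement \cite[Theorem 3.6]{Pila} of the Pila-Wilkie counting theorem. Let $\cal X$ be a set definable in the o-minimal structure $\R_{\rm an}$, and let $\epsilon>0$. Then the integer points of $\cal X$ of size at most $T$ lie in $O(T^\epsilon)$ blocks. Each block is a connected subset of $\cal X$ which, near each of its points, coincides with a semialgebraic set.

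Suppose that $P$ and $C$ as in c) exist. Equation (\ref{phase}) defines an increasing function $s(j)$ of a real variable $j>1$. It is definable in $\R_{\rm an}$, since $\arctan$ is. So is the set
\[ {\cal X}=\{(j,{\bf m})\in\R^{1+d}:\ j>1,\ P(2s(j)+2,{\bf m})=0,\ P(\cdot,{\bf m})\ne0\}.\]
For each integer $j$ with $2\le j\le T$ this set contains an integer point $(j,{\bf m})$, of size bounded by a fixed power of $T$. For suitable $\epsilon$ these points lie in $O(T^{1/2})$ blocks. When $T$ is large, $j$ is therefore nonconstant on some block.

That block contains a semialgebraic set whose projection to the $j$ axis contains an interval. On the interval we can choose a semialgebraic section ${\bf m}(j)$. The set of real pairs $(j,E)$ with $P(E,{\bf m}(j))=0$ is semialgebraic and has finite fibers over $j$, so it lies on an algebraic curve. It contains an arc of the graph of $2s(j)+2$. By (\ref{phase}) the arctangent would then be an algebraic function. This proves c).

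\medskip\noindent{\it The wave functions.}
In a given sector consider the bound states $\Psi_s=r^se^{-r^2/2}\Phi_s(\theta)$, $s\in\Sigma$, where $\Phi_s$ is the angular eigenfunction. If d) is false, then by \S\ref{ratios} their field of ratios is generated by the ratios from a finite subset $\Sigma_0\subset\Sigma$. Fix $s_0\in\Sigma_0$. For $s\in\Sigma$, express $\Psi_s/\Psi_{s_0}$ rationally in these generators, clear the denominator, and restrict to a ray on which the two sides are not identically zero. Distinct powers of $r$ are linearly independent, so $s$ is an integer linear combination of elements of $\Sigma_0$.

Let $\cal O$ be the ring generated over $\Z$ by $1/2$, $i\sqrt5$ and the numbers $s'$, ${\cal R}(s')^{\pm1}$ with $s'\in\Sigma_0$. Every $s\in\Sigma$ lies in $\cal O$, and by (\ref{key}) ${\cal R}(s)$ is a unit of $\cal O$. The elements $v_\pm=(1\pm i\sqrt5\,s)/2$ of $\cal O$ satisfy
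\[ v_++v_-=1,\qquad 1/v_\pm=1+{\cal R}(s)^{\mp1}\in{\cal O}.\]
So the equation $v_++v_-=1$ has infinitely many solutions in units of $\cal O$. By Lang's theorem \cite{Lang}, it has only finitely many in any finitely generated integral domain of characteristic 0. This completes the proof of Theorem \ref{T2}.

\subsection{Extension to $n$ dimensions}
Add $h_b=-\partial_{x_b}^2+x_b^2$, $3\le b\le n$, to the Hamiltonian. Each $h_b$ is a symmetry, and we need one more for each $b$. In the Cartesian case we take $iD(x\partial_{x_b}-x_b\partial_x)D^*$. In the polar case put
\[ G=H_k-2r^2,\quad \Lambda=r\partial_r+1,\qquad G_b=h_b-2x_b^2,\quad\Lambda_b=x_b\partial_{x_b}+\tfrac12.\]
Then $[H_k,G]=8\Lambda$ and $[H_k,\Lambda]=2G$, and the same relations hold for $h_b,G_b,\Lambda_b$. Hence $i(G\Lambda_b-\Lambda G_b)$ is a formally self-adjoint symmetry.

In either case the new symmetry has order 3, and it is the only generator whose principal symbol involves $x_b$. So we have $2n-1$ functionally independent symbols. The added oscillators shift the energies by integers, and their ground states cancel from the ratios used above. Thus Theorem \ref{T1}, with $n$ quantum numbers, and parts a), c), d) of Theorem \ref{T2} hold in every dimension.

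\section{The systems with smooth potentials}\label{smooth}
We now use Darboux transformations without nodes. Let $h=-\partial_x^2+x^2$. Choose real numbers $1=\epsilon_0>\epsilon_1>\cdots>\epsilon_N$ that are linearly independent over $\Q$. For $1\le l\le N$ we take the following solution of $hf_l=\epsilon_lf_l$:
\[ f_l=\begin{cases} e^{-x^2/2}\,{}_1F_1\big(\frac{1-\epsilon_l}4;\frac12;x^2\big),& l\mbox{ odd},\\[3pt]
xe^{-x^2/2}\,{}_1F_1\big(\frac{3-\epsilon_l}4;\frac32;x^2\big),& l\mbox{ even}.\end{cases}\]
By the connection and asymptotic formulas for Kummer functions \cite[13.2.41, 13.7.3]{DLMF}, for $0\le\arg x\le\pi/4$ we have
\be\label{kummer} f_l=e^{x^2/2}x^{-(1+\epsilon_l)/2}\big(a_l(x)+b_l(x)z_l\big),\qquad z_l=x^{\epsilon_l}e^{-x^2}.\ee
Here $a_l,b_l$ have asymptotic power series in $1/x$, which may be differentiated term by term. Their constant terms are nonzero, since $\epsilon_l$ is irrational and the gamma functions in the connection formula are finite.

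\subsection{The potentials and their symmetries}
Starting from $U_0=x^2$ and $D_0=1$, define
\[ g_l=D_{l-1}f_l,\qquad D_l=\Big(\partial_x-\frac{g_l'}{g_l}\Big)D_{l-1},\qquad U_l=U_{l-1}-2\Big(\frac{g_l'}{g_l}\Big)'.\]
By induction,
\be\label{crum} (-\partial_x^2+U_l)D_l=D_lh,\qquad D_l^*D_l=(h-\epsilon_1)\cdots(h-\epsilon_l).\ee
Each $g_l$ is even, and by (\ref{crum}) it is not identically zero. We claim that it has no real zeros. The operator $-\partial_x^2+U_{l-1}$ has a solution without zeros at the energy $\epsilon_{l-1}>\epsilon_l$, namely $1/g_{l-1}$, or $e^{-x^2/2}$ if $l=1$. By Sturm comparison $g_l$ has at most one zero. As $g_l$ is even, this could only be a double zero at the origin, which is impossible. So $U_l$ and the coefficients of $D_l$ are analytic on $\R$.

By (\ref{kummer}) and induction, $e^{-x^2/2}x^{(1+\epsilon_l)/2}g_l$ has a termwise differentiable asymptotic Laurent series as $x\to+\infty$. The series is not zero, because $D_{l-1}^*g_l$ is a nonzero multiple of $f_l$. Hence $g_l'/g_l=x+O(1/x)$ has such an expansion too. It follows that $U_N-x^2$ is bounded together with all of its derivatives, and that $D=D_N$ and $D^*$ preserve the Schwartz space.

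With $x=x_1$, let
\[ H=-\Delta+U_N(x_1)+x_2^2+\cdots+x_n^2.\]
This is a bounded perturbation of the oscillator, so it is essentially self-adjoint with discrete spectrum. The perturbation preserves the domain of every power of the oscillator, so all eigenfunctions are Schwartz functions. As in \S\ref{rec}, the operators
\[ H,\qquad -\partial_{x_b}^2+x_b^2,\qquad iD(x_1\partial_{x_b}-x_b\partial_{x_1})D^*,\qquad 2\le b\le n,\]
are formally self-adjoint symmetries. Up to sign their symbols are $|\xi|^2$, $\xi_b^2$ and $\xi_1^{2N}(x_1\xi_b-x_b\xi_1)$, which are functionally independent. They preserve the Schwartz space, and hence every eigenspace of $H$.

\subsection{The wave functions of a single level}
First we show that the functions $\rho_l=f_l'/f_l$, $1\le l\le N$, are algebraically independent over $\C(x)$. They are meromorphic in the plane, so a polynomial relation among them would also hold on the ray $\arg x=\pi/4$. There (\ref{kummer}) gives
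\[ \rho_l=\frac{\tilde a_l+\tilde b_lz_l}{a_l+b_lz_l},\]
where $\tilde a_l,\tilde b_l$ have asymptotic Laurent series with the same leading terms as $xa_l$ and $-xb_l$. Substituting in a nontrivial relation and clearing denominators, we get a finite sum
\be\label{sum} \sum_{\bf m}P_{\bf m}(x)\,z_1^{m_1}\cdots z_N^{m_N}=0.\ee
Each $P_{\bf m}$ has an asymptotic Laurent series. These series are not all zero, because $a_l\tilde b_l-\tilde a_lb_l$ has a nonzero series, which makes the fractional linear substitutions invertible over $\C((1/x))$.

On the ray $|z_l|=|x|^{\epsilon_l}$. A term of (\ref{sum}) with zero series decays faster than any power. Every other term has modulus asymptotic to a positive constant times $|x|^{c+m_1\epsilon_1+\cdots+m_N\epsilon_N}$ for some integer $c$. By the choice of the $\epsilon_l$ these exponents are distinct. So one term dominates, and (\ref{sum}) cannot hold.

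Now let $\eta_l={\cal H}_l(x)e^{-x^2/2}$, where ${\cal H}_l$ is the Hermite polynomial. For $K\ge N$ the functions
\[ \Psi_l=(D\eta_l)(x_1)\,\eta_{K-l}(x_2)\,\eta_0(x_3)\cdots\eta_0(x_n),\qquad 0\le l\le N,\]
are nonzero by (\ref{crum}), and are bound states of energy $2K+n$. Let $\mathbb K$ be their field of ratios. Write $e^{x^2/2}De^{-x^2/2}=\sum_{b=0}^Nc_b(x)\partial_x^b$, where $c_N=1$. Then
\[ \frac{\Psi_l}{\Psi_0}=\frac{{\cal H}_{K-l}(x_2)}{{\cal H}_K(x_2)}\sum_{b=0}^l\frac{c_b(x_1)}{c_0(x_1)}\,{\cal H}_l^{(b)}(x_1).\]
This system is triangular, so every $c_b/c_0$ lies in $\mathbb K(x_1,x_2)$. Since $c_N=1$, all coefficients of $D$ lie in that field.

On solutions of $hf=\epsilon_lf$ the operator $D$ therefore reduces to $A_l\partial_x+B_l$, with $A_l,B_l\in\mathbb K(x_1,x_2)$. The kernel of $D$ is spanned by $f_1,\dots,f_N$. So $A_l\partial_x+B_l$ annihilates $f_l$ but not a second solution. Hence $A_l\ne0$ and $\rho_l=-B_l/A_l$.

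Thus $\mathbb K(x_1,x_2)$ contains the $N+2$ algebraically independent functions $x_1,x_2,\rho_1(x_1),\dots,\rho_N(x_1)$, and $\mathbb K$ has transcendence degree at least $N$. By \S\ref{ratios}, a polynomial form for this level needs $\nu\ge N$ variables. This proves Theorem \ref{T3}.

\section{Conclusions and Outlook}
Maximal superintegrability in flat space implies neither an algebraic spectrum nor polynomial wave functions. By Theorem \ref{T2} it does not even imply accidental degeneracy. The two halves of the conjecture fail for different reasons. The spectrum depends on boundary conditions, which the formal symmetry algebra does not determine. The wave functions depend on the coefficients of the raising and lowering operators, and these can generate a field of arbitrarily large transcendence degree even when there is no boundary.

Some restricted forms of the conjecture are not touched by our examples. The systems of \S\ref{smooth} have explicit spectra \cite{FH}, so we have not disproved (S) under the added hypothesis that the symmetries act on the bound states. All of our systems use a symmetry of order at least 3. Also, when Planck's constant is restored the Darboux terms depend on it, as is common for higher order systems \cite{MW}. We make no claim about 2nd order systems in higher dimensions, or about a fixed potential that is superintegrable for all values of $\hbar$.

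The argument of \S\ref{quant} used little beyond the existence of a recurrence. It would be interesting to apply it to the Painlev\'e potentials of \cite{MW} on an interval between two real poles.

\begin{thebibliography}{99}
\bibitem{Ax} J. Ax, On Schanuel's conjectures, Ann. of Math. 93 (1971) 252--268.
\bibitem{Baker} A. Baker, {\it Transcendental Number Theory}, Cambridge University Press, 1975.
\bibitem{BL} Yu. Berest and I. Lutsenko, Huygens' principle in Minkowski spaces and soliton solutions of the Korteweg-de Vries equation, Commun. Math. Phys. 190 (1997) 113--132.
\bibitem{CFV} O. Chalykh, M. Feigin and A. Veselov, New integrable generalizations of Calogero-Moser quantum problem, J. Math. Phys. 39 (1998) 695--703.
\bibitem{FH} D. J. Fern\'andez and V. Hussin, Higher-order SUSY, linearized nonlinear Heisenberg algebras and coherent states, J. Phys. A 32 (1999) 3603--3619.
\bibitem{Gravel} S. Gravel, Hamiltonians separable in Cartesian coordinates and third-order integrals of motion, J. Math. Phys. 45 (2004) 1003--1019.
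\bibitem{KKM11} E. G. Kalnins, J. M. Kress and W. Miller, Jr., A recurrence relation approach to higher order quantum superintegrability, SIGMA 7 (2011) 031.
\bibitem{KKM13} E. G. Kalnins, J. M. Kress and W. Miller, Jr., Extended Kepler-Coulomb quantum superintegrable systems in three dimensions, J. Phys. A 46 (2013) 085206.
\bibitem{Lang} S. Lang, Integral points on curves, Publ. Math. IH\'ES 6 (1960) 27--43.
\bibitem{M1} I. Marquette, Superintegrability with third order integrals of motion, cubic algebras, and supersymmetric quantum mechanics. I. Rational function potentials, J. Math. Phys. 50 (2009) 012101.
\bibitem{M2} I. Marquette, Supersymmetry as a method of obtaining new superintegrable systems with higher order integrals of motion, J. Math. Phys. 50 (2009) 122102.
\bibitem{MW} I. Marquette and P. Winternitz, Higher order quantum superintegrability: a new ``Painlev\'e conjecture'', arXiv:1903.02421.
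\bibitem{MNN} I. F. M\'arquez, J. Negro and L. M. Nieto, Factorization method and singular Hamiltonians, J. Phys. A 31 (1998) 4115--4125.
\bibitem{MPW} W. Miller, Jr., S. Post and P. Winternitz, Classical and quantum superintegrability with applications, J. Phys. A 46 (2013) 423001.
\bibitem{DLMF} F. W. J. Olver et al. (eds.), {\it NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{Pila} J. Pila, O-minimality and the Andr\'e-Oort conjecture for $\C^n$, Ann. of Math. 173 (2011) 1779--1840.
\bibitem{PTV} S. Post, S. Tsujimoto and L. Vinet, Families of superintegrable Hamiltonians constructed from exceptional polynomials, J. Phys. A 45 (2012) 405202.
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics II}, Academic Press, 1975.
\bibitem{TeTW} P. Tempesta, A. V. Turbiner and P. Winternitz, Exact solvability of superintegrable systems, J. Math. Phys. 42 (2001) 4248--4257.
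\bibitem{TTW} F. Tremblay, A. V. Turbiner and P. Winternitz, An infinite family of solvable and integrable quantum systems on a plane, J. Phys. A 42 (2009) 242001.
\bibitem{TLW} A. V. Turbiner, J. C. L\'opez Vieyra and P. Winternitz, Quantum two-dimensional superintegrable systems in flat space: exact-solvability, hidden algebra, polynomial algebra of integrals, arXiv:2512.24045.
\end{thebibliography}
\end{document}
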